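\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[utf8]{inputenc}\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\scc}{\simeq_{\mathrm{scc}}}
\newcommand{\acts}{\curvearrowright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
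\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{examplee}{Example}

\title[A short proof of equivariant absorption]{A short proof of equivariant Kirchberg--Phillips absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Szabó's $\CO_\infty$- and $\CO_2$-absorption theorems for pointwise outer actions of countable amenable groups on Kirchberg algebras. It rests on two formulas. The first produces approximately central isometries with approximately orthogonal translates. The second uses such an isometry, a F{\o}lner set and a copy of $\CO_2$ to write down a unitary that almost trivializes a given cocycle. No structure theory of central sequence algebras or of their fixed point algebras is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kirchberg and Phillips \cite{KP} proved that $A\otimes\CO_\infty\cong A$ for every Kirchberg algebra $A$, and that $B\otimes\CO_2\cong\CO_2$ for every separable, unital, simple, nuclear \cstar-algebra $B$. Versions for outer actions of finite groups were found by Izumi \cite{Iz} and Goldstein--Izumi \cite{GI}. Szabó \cite{Sz} then treated all countable amenable groups, using the following models.

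\begin{examplee}
Let $G$ be a countable, discrete, amenable group. Choose a unitary representation $v:G\to\CU(\CO_2)$ that is injective on $\cstar(G)$ and a non-zero $*$-homomorphism $\iota:\CO_2\to\CO_\infty$. Put $u^0_g=\iota(v_g)+1-\iota(1)$. The model actions are
\[
\gamma=\bigotimes_\IN\ad(u^0)\ \text{ on }\ \bigotimes_\IN\CO_\infty\cong\CO_\infty,
\qquad
\delta=\bigotimes_\IN\ad(v)\ \text{ on }\ \bigotimes_\IN\CO_2\cong\CO_2 .
\]
\end{examplee}

A unitary representation $u:G\to\CU(\CO_\infty)$ is \emph{$K$-trivial} if it has the same class in $KL(\cstar(G),\CO_\infty)$ as the trivial representation. Since $\CO_2$ is $KK$-contractible, $u^0$ is an example. We write $\scc$ for strong cocycle conjugacy. The two halves of Szabó's absorption theorem \cite[Theorems B, C, 3.5 and 5.5]{Sz}, which we reprove in full, are as follows.

\begin{theoremi}[see Theorem \ref{Oinf}]\label{A}
Let $(\alpha,m):G\acts A$ be a pointwise outer cocycle action on a Kirchberg algebra, unital or not. Then $(\alpha,m)\scc(\alpha\otimes\gamma,m\otimes1)$. The same holds with $\bigotimes_n\ad(u_n)$ in place of $\gamma$, for any $K$-trivial representations $u_n:G\to\CU(\CO_\infty)$.
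\end{theoremi}

\begin{theoremi}[see Theorem \ref{O2} and Corollary \ref{O2cor}]\label{B}
Up to strong cocycle conjugacy, $\delta$ is the only pointwise outer, equivariantly $\CO_2$-absorbing $G$-action on $\CO_2$. Every action $\beta$ on a separable, unital, simple, nuclear \cstar-algebra satisfies $\beta\otimes\delta\scc\delta$. Every pointwise outer action $\alpha$ on a unital Kirchberg algebra satisfies $\alpha\otimes\id_{\CO_2}\scc\delta$.
\end{theoremi}

The difficulty in both theorems is to show that certain cocycles are coboundaries. In \cite{Sz} this is done through structure theory. One shows that various relative commutants in ultrapowers are simple and purely infinite, that the induced actions on them are outer and saturated, and that their fixed point algebras are again simple and purely infinite. The required unitaries then come from Connes' $2\times2$ matrix trick and Cuntz's comparison of projections by $K_0$. Suzuki's extension to exact groups \cite{Su} keeps this scheme. The classification theorems of Gabe--Szabó \cite{GS} and Pagliero--Szabó \cite{PS} go much further and take much more work. They apply to outer actions by way of a result of Izumi--Matui \cite{IM} on the central sequence algebra.

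Our proof omits all of these structural steps. Proposition \ref{wandering} constructs, inside $A$, approximately central isometries $t$ with approximately orthogonal translates. The point is that a factorization of $\id_A$ through a matrix algebra yields an approximately central isometry which depends on an \emph{arbitrary} isometry $r$, with an error independent of $r$. Kishimoto's lemma can therefore be used to choose $r$ afterwards, with no concern for centrality. Lemma \ref{formula} then trivializes a cocycle $w$ by an explicit $*$-polynomial $U_K$ in the $w_h$, the translates of $t$, and two generators of $\CO_2$. It satisfies
\[
\|w_g-U_K\sigma_g(U_K^*)\|\le10\,\big(|K\Delta gK|/|K|\big)^{1/2}.
\]
This is a computation valid in any unital \cstar-dynamical system $(D,\sigma)$ containing these elements. As $U_K$ commutes with every \cstar-subalgebra that its ingredients commute with, nothing has to be proved about relative commutants. Besides classical results that do not involve group actions, we quote only the one-sided intertwining lemma, on which \cite{Sz} also relies. For the actions $\gamma$ and $\delta$ themselves, no $KK$-theory is used.

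Several of the ideas come from earlier work. For genuine actions, the conclusion of Proposition \ref{wandering} is known \cite[Theorem 3.15]{GS}, and what we offer is its proof. This modifies the proof of \cite[Proposition 1.7]{KP}, in a way that recalls Matui--Sato's excision technique \cite{MS1}. F{\o}lner averages of orthogonal isometries occur in \cite[Lemma 2.3]{Sz}, with a precursor in \cite{MS2}, and averages with coefficients occur in \cite{Su,GS}. Building a unitary out of two isometries and a commuting copy of $\CO_2$ is the idea of \cite[Lemma 1.12]{KP}, and is a form of Pe{\l}czy\'nski's decomposition method. The deduction of absorption from embeddings into the central sequence algebra, and the treatment of general $K$-trivial representations, follow \cite{Sz}. The later results of \cite{Sz} on approximate representability, homotopy and Rokhlin dimension are not considered here.

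The first section lists what we quote. The second contains the two formulas. Theorems \ref{A} and \ref{B} are deduced in the third and fourth sections.

\section{Preliminaries}

\begin{nota}
Throughout, $G$ is a countable, discrete, amenable group and $\omega$ is a free ultrafilter on $\IN$. Automorphisms induced on multiplier algebras, ultrapowers and their subquotients keep their names.
\begin{itemize}[leftmargin=*]
\item A \emph{Cuntz pair} consists of isometries $r_1,r_2$ with $r_1r_1^*+r_2r_2^*=1$.
\item A bounded sequence $(x_n)$ in $A$ is \emph{central} if $\|[x_n,a]\|\to0$ for all $a\in A$.
\item A \emph{cocycle} for an action $\sigma$ is a family of unitaries with $w_{gh}=w_g\sigma_g(w_h)$.
\item For cocycle actions $(\alpha,m)$ on $A$ and $(\sigma,m')$ on $C$, the relation $(\alpha,m)\scc(\sigma,m')$ means the following \cite[Section 1]{ssa}. There are an isomorphism $\psi:A\to C$ and unitaries $x_n,y_g\in\CM(C)$ such that $x_n\sigma_g(x_n^*)\to y_g$ strictly, $\psi\alpha_g\psi^{-1}=\ad(y_g)\sigma_g$, and $\psi(m(g,h))=y_g\sigma_g(y_h)m'(g,h)y_{gh}^*$.
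\item For separable $A$, Kirchberg's central sequence algebra \cite{Ki} is $F(A)=Q/J$, where $Q=\CM(A)_\omega\cap A'$ and $J=\{x\in Q\mid xA=Ax=0\}$. Multiplying by an approximate unit shows that every element of $F(A)$ has a representative in $A_\omega\cap A'$. Inner automorphisms act trivially on $F(A)$, so a cocycle action on $A$ induces a genuine action on $F(A)$.
\end{itemize}
\end{nota}

\begin{rem}
We use the usual diagonal and reindexing arguments in this form.
\begin{enumerate}[leftmargin=2.5em]
\item[(D)] In $C_\omega$ or $F(A)$, consider countably many $*$-polynomial equations, with coefficients, in finitely many unknown contractions and their $G$-translates. If every finite subsystem can be solved with arbitrarily small error, then the whole system has an exact solution.
\item[(R)] Given countably many central sequences in $C$ and a separable subset $S\subset C_\omega$, we can pass to a common subsequence so that they all represent elements commuting with $S$.
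\end{enumerate}
For ultrapowers, (D) is the $\eps$-test \cite[Lemma 3.1]{KR}. For $F(A)$, apply that test in $\CM(A)_\omega$: lift the coefficients, require the unknowns to commute with a dense sequence $(a_k)$ in $A$, and replace each equation $P=0$ by the equations $Pa_k=0$. For (R), choose representing sequences for a dense sequence in $S$. Take the $n$-th index so large that the first $n$ central sequences commute up to $1/n$ with the $n$-th terms of the first $n$ representing sequences.
\end{rem}

We freely use the elementary theory of purely infinite simple \cstar-algebras \cite[Section 4.1]{Ro}, together with the following classical results.

\begin{theorem}\label{classical}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{dil} \textup{\cite[Lemma 1.5]{KP}} Let $A$ be unital, simple and purely infinite, $S:A\to M_n$ a u.c.p.\ map, and $\psi:M_n\to A$ a $*$-homomorphism. For every finite $\CF\subset A$ and $\eps>0$ there is $d\in A$ with $d^*d=\psi(1)$ and $\|d^*ad-\psi(S(a))\|<\eps$ for $a\in\CF$.
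\item\label{kish} \textup{\cite[Lemma 1.1]{Kis}} Let $\theta$ be an outer automorphism of a simple \cstar-algebra $A$, let $A_0\subset A$ be a non-zero hereditary subalgebra, and let $x\in A$. Then $\inf\{\|hx\theta(h)\|\mid 0\le h\in A_0,\ \|h\|=1\}=0$.
\item\label{KPO2} \textup{\cite[Sections 1--3]{KP}} Let $B$ be separable, unital and nuclear. Then $B$ has a unital embedding into $\CO_2$, and any two are approximately unitarily equivalent. If $B$ is also simple, then $\CO_2\otimes B\cong\CO_2$.
\item\label{cuntz} \textup{\cite{Cu,LP,Ro}} Each of $\CO_2$ and $\CO_\infty$ is isomorphic to its finite and countably infinite tensor powers. In particular, $\CO_2$ has a central sequence of Cuntz pairs. The flip on $\CO_\infty\otimes\CO_\infty$ is approximately inner, and $\CU(\CO_\infty)$ is connected.
\item\label{lin} \textup{\cite[Theorem 3.14]{Lin}} Two unital embeddings of a separable, unital, nuclear UCT \cstar-algebra into $\CO_\infty$ are approximately unitarily equivalent if they have the same $KL$-class.
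\end{enumerate}
\end{theorem}

Part \ref{lin} applies to $\cstar(G)$ by \cite{Tu}. It is needed only for the last sentence of Theorem \ref{A}. Finally, we quote the one-sided intertwining lemma for the map $\id_A\otimes1$.

\begin{lemma}[{\cite[Lemma 2.1]{ssa}}]\label{intertwine}
Let $(\alpha,m):G\acts A$ be a cocycle action and $\beta:G\acts B$ an action, where $A,B$ are separable and $B$ is unital. Put $C=A\otimes B$ and $\sigma=\alpha\otimes\beta$. Suppose that for any $\eps>0$ and any finitely many $a\in A$, $c\in C$ and $g\in G$, there is a unitary $z\in\CM(C)$ with
\[
\|[z,a\otimes1]\|\le\eps,\qquad \dist(z^*cz,A\otimes1)\le\eps,\qquad \|c(\sigma_g(z)-z)\|\le\eps .
\]
Then $(\alpha,m)\scc(\sigma,m\otimes1)$.
\end{lemma}

\section{Wandering isometries and coboundaries}

\begin{defi}
Let $\sigma:G\acts D$ be an action on a unital \cstar-algebra. A family of isometries $t_i\in D$ is \emph{wandering} if the isometries $\sigma_g(t_i)$, indexed by the pairs $(g,i)$, have mutually orthogonal ranges.
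\end{defi}

Outerness enters the proof only through the next proposition. For a pointwise outer cocycle action on $A$, it gives a wandering pair in $F(A)$.

\begin{prop}\label{wandering}
Let $A$ be a Kirchberg algebra and $\Theta$ a countable set of outer automorphisms of $A$. There are an approximate unit of projections $(q_n)$ and central sequences $(t_{1,n})$, $(t_{2,n})$ in $A$ such that
\[
t_{i,n}^*t_{j,n}=\delta_{ij}q_n\quad\text{and}\quad \|t_{i,n}^*\theta(t_{j,n})\|\to0\qquad(i,j=1,2,\ \theta\in\Theta).
\]
\end{prop}

\begin{proof}
Let $q\in A$ be a non-zero projection, so that $A_0=qAq$ is a unital Kirchberg algebra. Let $\CF\subset A_0$ and $\Theta_0\subset\Theta$ be finite and let $\eps>0$. It suffices to find $t_1,t_2\in A_0$ with
\begin{equation}\label{goal}
t_i^*t_j=\delta_{ij}q,\qquad \|t_i^*at_i-a\|<\eps,\qquad \|t_i^*\theta(t_j)\|<\eps
\end{equation}
for $a\in\CF$ and $\theta\in\Theta_0$. Indeed, $A$ has an approximate unit of projections $(q_n)$, so we then get sequences that satisfy the stated relations and $t_{i,n}^*at_{i,n}\to a$ for all $a\in A$. They are central, because each of the four terms in
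\[
[t,a]^*[t,a]=a^*(t^*t)a-a^*(t^*at)-(t^*a^*t)a+t^*(a^*a)t,\qquad t=t_{i,n},
\]
tends to $a^*a$.

By nuclearity, there are u.c.p.\ maps $S:A_0\to M_N$ and $T:M_N\to A_0$ with $\|TS(a)-a\|<\eps/2$ for $a\in\CF$. Let $s_1,s_2,\dots\in A_0$ be isometries with orthogonal ranges. Define $*$-homomorphisms $\psi:M_N\to A_0$ and $\rho:A_0\to A_0$ by
\[
\psi(e_{kl})=s_ks_l^*,\qquad \rho(x)=\sum_{k\le N}s_kxs_k^* .
\]
Their ranges commute, and $\psi(1)=\rho(q)$. Choose $d\in A_0$ as in Theorem \ref{classical}\ref{dil}, with tolerance $\eps/2$. Write the positive matrix $[T(e_{kl})]\in M_N(A_0)$ as $y^*y$ and put $c=\sum_{k,l\le N}s_ks_ly_{lk}$. Then $c$ is an isometry of $A_0$ with $c^*\psi(\cdot)c=T$.

For an isometry $r\in A_0$, set
\[
t_i=d\,\rho(rs_i)\,c=\sum_{k\le N}(ds_k)\,r\,(s_is_k^*c),\qquad i=1,2.
\]
Then $t_i^*t_j=c^*\rho(s_i^*s_j)c=\delta_{ij}q$. For $a\in\CF$, the element $t_i^*at_i$ is within $\eps/2$ of
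\[
c^*\rho(rs_i)^*\psi(S(a))\rho(rs_i)c=c^*\psi(S(a))c=TS(a).
\]
So the first two conditions in \eqref{goal} hold for every $r$. The third holds as soon as
\begin{equation}\label{small}
\|r^*x\theta(r)\|<\eps/N^2
\end{equation}
for the finitely many pairs $(x,\theta)$ with $\theta\in\Theta_0$ and $x=(ds_k)^*\theta(ds_l)$, $k,l\le N$.

An inequality \eqref{small} persists when $r$ is multiplied on the right by an isometry of $A_0$. We may therefore treat the pairs one at a time, starting from $r=q$. Given $r$ and the next pair $(x,\theta)$, Theorem \ref{classical}\ref{kish} provides a positive $h\in A_0$ of norm one with $\|h\,r^*x\theta(r)\,\theta(h)\|<\eps/(4N^2)$. By pure infiniteness, there is $b\in A_0$ with $\|b\|\le2$ and $b^*h^2b=q$. Then $hb$ is an isometry of $A_0$, and $rhb$ satisfies \eqref{small} for this pair too.
\end{proof}

The second formula needs no assumption on the ambient algebra.

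\begin{lemma}\label{formula}
Let $\sigma:G\acts D$ be an action on a unital \cstar-algebra, $t\in D$ a wandering isometry, and $w$ a cocycle whose values commute with all $\sigma_h(t)$. For $g\in G$ and a non-empty finite set $K\subset G$, put $\eta=(|K\Delta gK|/|K|)^{1/2}$ and
\[
X_K=|K|^{-1/2}\sum_{h\in K}w_h\sigma_h(t),\qquad Y_K=|K|^{-1/2}\sum_{h\in K}\sigma_h(t)w_h^* .
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{avg} $X_K$ and $Y_K$ are isometries, $\|X_{gK}-X_K\|=\|Y_{gK}-Y_K\|=\eta$, and
\[
\sigma_g(X_K)=w_g^*X_{gK},\qquad \sigma_g(Y_K)=Y_{gK}w_g .
\]
\item\label{unitary} Suppose that $r_1,r_2\in D^\sigma$ is a Cuntz pair commuting with the values of $w$. For an isometry $x$, write $x^\sharp=1-x(1-r_2)x^*$. Then
\[
U_K=(X_Kr_1)(Y_K^\sharp)^*+X_K^\sharp(Y_Kr_1)^*
\]
is a unitary, and $\|w_g-U_K\sigma_g(U_K^*)\|\le10\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
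\ref{avg}: Each of the families $(w_h\sigma_h(t))_h$ and $(\sigma_h(t)w_h^*)_h$ consists of isometries with orthogonal ranges. A linear combination $x$ of such isometries with coefficients $\lambda_h$ satisfies $x^*x=\sum|\lambda_h|^2$. This gives the first two claims. The last follows from $\sigma_g(w_h)=w_g^*w_{gh}$.

\ref{unitary}: If $x$ is an isometry, then $x^\sharp=(1-xx^*)+xr_2x^*$ is an isometry with range projection $1-xr_1r_1^*x^*$. So $(X_Kr_1,X_K^\sharp)$ and $(Y_K^\sharp,Y_Kr_1)$ are Cuntz pairs, and hence $U_K$ is a unitary. Since the $r_i$ are fixed and commute with $w_g$, part \ref{avg} gives
\begin{align*}
\sigma_g(X_Kr_1)&=w_g^*X_{gK}r_1, & \sigma_g(Y_K^\sharp)&=Y_{gK}^\sharp,\\
\sigma_g(X_K^\sharp)&=w_g^*X_{gK}^\sharp w_g, & \sigma_g(Y_Kr_1)&=Y_{gK}r_1w_g .
\end{align*}
Therefore $w_g\sigma_g(U_K)=U_{gK}$. As $\|x^\sharp-y^\sharp\|\le4\|x-y\|$ for isometries $x,y$, each of the two summands of $U_K$ changes by at most $5\eta$ when $K$ is replaced by $gK$.
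\end{proof}

\section{Absorbing the models on $\CO_\infty$}

The following variant of a notion from \cite{Su} describes the representations to which Lemma \ref{formula} applies in a corner.

\begin{defi}
Let $E$ be a unital \cstar-algebra. A representation $u:G\to\CU(E)$ is \emph{$\CO_2$-supported} if there are a projection $p\in E_\omega$ and a Cuntz pair $r_1,r_2$ of $pE_\omega p$ with
\begin{equation}\label{supp}
[r_i,u_g]=0\quad\text{and}\quad u_g(1-p)=1-p\qquad(g\in G,\ i=1,2).
\end{equation}
\end{defi}

\begin{lemma}\label{supported}
The representation $u^0$ is $\CO_2$-supported, and so is the tensor product of two $\CO_2$-supported representations. If $u:G\to\CU(\CO_\infty)$ is $K$-trivial, then $u\otimes u^0$ is $\CO_2$-supported.
\end{lemma}

\begin{proof}
For $u^0$, take $p=\iota(1)$ and apply $\iota$ to a central sequence of Cuntz pairs in $\CO_2$. If $(p,r_i)$ and $(p',r_i')$ work for $u$ and $u'$, then the projection $p\otimes1+(1-p)\otimes p'$ and the pair $r_i\otimes1+(1-p)\otimes r_i'$ work for $u\otimes u'$.

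Now let $u$ be $K$-trivial. By Fell's absorption principle, $u\otimes u^0$ weakly contains the regular representation, so it is injective on $\cstar(G)$. As a map on $\cstar(G)$, it is the orthogonal sum of $(\id\otimes\iota)\circ(u\otimes v)$ and $u(\cdot)\otimes(1-\iota(1))$. The first summand factors through $\CO_\infty\otimes\CO_2\cong\CO_2$, so its $KL$-class is zero. The class of the second depends only on $KL(u)$. Hence $KL(u\otimes u^0)=KL(1\otimes u^0)$. By Theorem \ref{classical}\ref{lin}, these two representations are conjugate by a unitary in the ultrapower, and $1\otimes u^0$ is $\CO_2$-supported.
\end{proof}

\begin{prop}\label{embed}
Let $(\alpha,m):G\acts A$ be a pointwise outer cocycle action on a Kirchberg algebra, and let $u:G\to\CU(\CO_\infty)$ be $\CO_2$-supported. Then $(\CO_\infty,\ad(u))$ embeds unitally and equivariantly into $(F(A),\alpha)$.
\end{prop}

\begin{proof}
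Proposition \ref{wandering} gives a wandering pair $t_1,t_2\in F(A)$. The two isometries $|K|^{-1/2}\sum_{h\in K}\alpha_h(t_i)$ have orthogonal ranges. By Lemma \ref{formula}\ref{avg} with $w=1$, they are asymptotically fixed as $K$ runs through a F{\o}lner sequence. So (D) yields isometries $s_1,s_2\in F(A)^\alpha$ with orthogonal ranges. The isometries $s_2^ks_1$, $k\ge0$, define a unital $*$-homomorphism $\pi:\CO_\infty\to F(A)^\alpha$.

Apply $\pi$ to sequences representing the elements in \eqref{supp}, and use (D). This gives a projection $p\in F(A)^\alpha$ and a Cuntz pair $r_1,r_2$ of $pF(A)^\alpha p$ that satisfy \eqref{supp} with $\pi(u_g)$ in place of $u_g$. By Proposition \ref{wandering} and (R), there is a wandering isometry $t\in F(A)$ whose translates commute with $p$ and with all $\pi(u_g)$. Now apply Lemma \ref{formula}\ref{unitary} in $pF(A)p$ to the isometry $pt$ and the cocycle $p\pi(u_g)$, and add $1-p$ to the resulting unitaries. Using a F{\o}lner sequence and (D), we get a unitary $U\in F(A)$ with $\pi(u_g)=U\alpha_g(U^*)$ for all $g$. Then $\ad(U^*)\circ\pi$ is equivariant, since
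\begin{equation}\label{untwist}
\alpha_g(U^*\pi(x)U)=U^*\pi(u_g)\pi(x)\pi(u_g)^*U=U^*\pi(u_gxu_g^*)U
\end{equation}
for all $x\in\CO_\infty$.
\end{proof}

\begin{theorem}\label{Oinf}
Let $(\alpha,m):G\acts A$ be a pointwise outer cocycle action on a Kirchberg algebra. Let $u_n:G\to\CU(\CO_\infty)$, $n\in\IN$, be $K$-trivial representations, and let $\beta=\bigotimes_n\ad(u_n)$ act on $B=\bigotimes_\IN\CO_\infty$. Then $(\alpha,m)\scc(\alpha\otimes\beta,m\otimes1)$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma \ref{intertwine}, and use its notation. By linearity and density, we may assume that the given elements of $C$ have the form $a\otimes e$ with contractions $a\in A$ and $e\in E$, where $E\subset B$ is the product of the first $n$ factors. On $E$ we have $\beta=\ad(u)$ with $u=u_1\otimes\dots\otimes u_n$. By Lemma \ref{supported}, Proposition \ref{embed} applies to $\bigotimes_{k\le n}(u_k\otimes u^0)$. Restricting the resulting embedding gives a unital equivariant $*$-homomorphism $\phi:(E,\ad(u))\to(F(A),\alpha)$. (If $\beta=\gamma$, the proposition applies to $u$ directly.)

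The flip on $E\otimes E$ is approximately inner and fixes each $u_g\otimes u_g$. So there is a unitary $y\in E\otimes E$ with
\[
\|y^*(1\otimes e)y-e\otimes1\|<\eps\quad\text{and}\quad\|\ad(u_g\otimes u_g)(y)-y\|<\eps
\]
for the given $e$ and $g$. Write $F(A)=Q/J$ as before. Since $y$ is homotopic to $1$, the unitary $(\phi\otimes\id)(y)\in F(A)\otimes E$ lifts to a unitary $z\in Q\otimes E$.

As $E$ is nuclear, there is a canonical $*$-homomorphism $Q\otimes E\to\CM(C)_\omega\cap(A\otimes1)'$, which we suppress from the notation. Moreover, the kernel of the quotient map $Q\otimes E\to F(A)\otimes E$, $x\mapsto\dot x$, is $J\otimes E$, which annihilates $C$. Hence $\|xc\|,\|cx\|\le\|\dot x\|$ for all contractions $c\in C$. Let $\tilde e\in Q$ lift $\phi(e)$. Then $\tilde ea\in A_\omega$, and the choice of $y$ gives
\[
\|z^*(a\otimes e)z-\tilde ea\otimes1\|<\eps\quad\text{and}\quad\|(a\otimes e)(\sigma_g(z)-z)\|<\eps .
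\]
Represent $z$ by a sequence of unitaries in $\CM(C)$. Along $\omega$, almost all of its terms satisfy the hypothesis of Lemma \ref{intertwine}.
\end{proof}

\begin{rem}\label{outer}
If an automorphism $\theta$ of a unital \cstar-algebra is inner, then $\|\theta(x_n)-x_n\|\to0$ for every central sequence $(x_n)$. For $g\ne1$, the unitaries $u^0_g$ and $v_g$ are not scalar, so each fails to commute with some element. Placing that element in the $n$-th tensor factor shows that $\gamma$ and $\delta$ are pointwise outer. If $\gamma'$ is any pointwise outer action of the form in Theorem \ref{Oinf}, then $\gamma\scc\gamma\otimes\gamma'\scc\gamma'$. In particular, the class of $\gamma$ does not depend on $v$ and $\iota$.
\end{rem}

\begin{rem}
The argument also recovers \cite[Theorem 3.4]{Sz}, which says that $(\alpha,m)\scc(\alpha\otimes\id_{\CO_\infty},m\otimes1)$ even without outerness. The action on $F(A)$ factors through the amenable group $G/H$, where $H=\{g\mid\alpha_g\text{ is inner}\}$. Proposition \ref{wandering} with $\Theta=\{\alpha_g\mid g\notin H\}$ gives a wandering pair for $G/H$. The first paragraph of the proof of Proposition \ref{embed} then yields $\pi:\CO_\infty\to F(A)^\alpha$. This map serves as $\phi$ in the proof of Theorem \ref{Oinf} when all $u_n$ are trivial.
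\end{rem}

\section{The $\CO_2$-absorbing case}

An action $\alpha:G\acts A$ on a unital \cstar-algebra is \emph{equivariantly $\CO_2$-absorbing} if it is cocycle conjugate to $\alpha\otimes\id_{\CO_2}$. We need only the following consequence:
\begin{equation}\label{star}
\begin{gathered}
\text{$A$ has a central sequence of Cuntz pairs $(r_{1,n},r_{2,n})$}\\
\text{with $\|\alpha_g(r_{i,n})-r_{i,n}\|\to0$ for all $g\in G$ and $i=1,2$.}
\end{gathered}
\end{equation}
Indeed, \eqref{star} holds for any action of the form $\alpha\otimes\id_{\CO_2}$. It is preserved by cocycle conjugacy, because a central sequence asymptotically commutes with the values of a cocycle.

\begin{theorem}\label{O2}
Let $\alpha:G\acts A$ be a pointwise outer action on a unital Kirchberg algebra that satisfies \eqref{star}. Let $\beta:G\acts B$ be any action on a separable, unital, simple, nuclear \cstar-algebra. Then $\alpha\scc\alpha\otimes\beta$.
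\end{theorem}

\begin{proof}
Put $C=A\otimes B$ and $\sigma=\alpha\otimes\beta$, and identify $A_\omega$ with $A_\omega\otimes1\subset C_\omega$.

\emph{Claim.} If $S\subset C_\omega$ is a separable \cstar-subalgebra and $w$ is a $\sigma$-cocycle with values in $C_\omega\cap S'$, then there is a unitary $U\in C_\omega\cap S'$ with $w_g=U\sigma_g(U^*)$ for all $g$. Taking $B=\mathbb C$, the same holds in $A_\omega$.

Central sequences in $A$ are central in $C$. So Proposition \ref{wandering}, \eqref{star} and (R) give a wandering isometry $t\in C_\omega$ and a fixed Cuntz pair $r_1,r_2\in C_\omega$ such that all $\sigma_h(t)$ and $r_i$ commute with $S$ and with the values of $w$. The unitaries $U_K$ of Lemma \ref{formula} then commute with $S$. The claim follows by taking a F{\o}lner sequence and applying (D).

We apply the claim twice. By \eqref{star}, there is a unital $*$-homomorphism $\pi:\CO_2\to(A_\omega\cap A')^\alpha$. The crossed product $B\rtimes_\beta G$ is nuclear, so it has a unital embedding $\kappa$ into $\CO_2$. Let $\lambda_g$ denote its canonical unitaries. The claim gives a unitary $U\in A_\omega\cap A'$ with $\pi\kappa(\lambda_g)=U\alpha_g(U^*)$. Put $\nu=\ad(U^*)\circ\pi$. As in \eqref{untwist}, the map $\phi=\nu\circ\kappa|_B:(B,\beta)\to(A_\omega\cap A',\alpha)$ is equivariant.

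By Theorem \ref{classical}\ref{KPO2}, the embeddings $b\mapsto1\otimes b$ and $b\mapsto\kappa(b)\otimes1$ of $B$ into $\CO_2\otimes B\cong\CO_2$ are approximately unitarily equivalent. Applying $\nu\otimes\id_B:\CO_2\otimes B\to C_\omega\cap A'$ and (D), we get a unitary $y\in C_\omega\cap A'$ with
\[
y^*(1\otimes b)y=\phi(b)\qquad(b\in B).
\]
Both $b\mapsto1\otimes b$ and $\phi$ are equivariant, so each $\sigma_g(y)$ satisfies the same equation. Hence the cocycle $y^*\sigma_g(y)$ commutes with $S=\cstar(A,\phi(B))$. By the claim, it equals $V\sigma_g(V^*)$ for a unitary $V\in C_\omega\cap S'$. The unitary $z=yV$ is then fixed by $\sigma$, commutes with $A$, and satisfies $z^*(a\otimes b)z=a\phi(b)\in A_\omega$ for $a\in A$ and $b\in B$. Representing $z$ by a sequence of unitaries in $C$ verifies the hypothesis of Lemma \ref{intertwine}.
\end{proof}

\begin{cor}\label{O2cor}
Every pointwise outer action on a unital Kirchberg algebra that satisfies \eqref{star} is strongly cocycle conjugate to $\delta$. Moreover, all assertions of Theorem \ref{B} hold.
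\end{cor}

\begin{proof}
The action $\delta$ is pointwise outer by Remark \ref{outer}. It satisfies \eqref{star}: take a central sequence of Cuntz pairs in $\CO_2$ and place its $n$-th term in the $n$-th tensor factor. So Theorem \ref{O2} gives $\beta\otimes\delta\scc\delta$ for every $\beta$ as in Theorem \ref{B}. In particular, $\delta$ is equivariantly $\CO_2$-absorbing.

If $\alpha$ is a pointwise outer action on a unital Kirchberg algebra that satisfies \eqref{star}, then two applications of Theorem \ref{O2} give $\alpha\scc\alpha\otimes\delta\scc\delta$. This includes the uniqueness assertion of Theorem \ref{B}, and shows that the class of $\delta$ does not depend on $v$.

Finally, let $\alpha$ be any pointwise outer action on a unital Kirchberg algebra. Then $\alpha\otimes\id_{\CO_2}$ satisfies \eqref{star}. It is pointwise outer, because no $g\ne1$ asymptotically fixes the central sequence $(t_{1,n}\otimes1)$ from Proposition \ref{wandering}. Hence $\alpha\otimes\id_{\CO_2}\scc\delta$.
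\end{proof}

\begin{thebibliography}{99}

\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain \cstar-algebras}, Ann. of Math. 113 (1981), 181--197.

\bibitem{GS} J. Gabe and G. Szabó, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. 232 (2024), 1--77.

\bibitem{GI} P. Goldstein and M. Izumi, \emph{Quasi-free actions of finite groups on the Cuntz algebra $\CO_\infty$}, Tohoku Math. J. 63 (2011), 729--749.

\bibitem{Iz} M. Izumi, \emph{Finite group actions on \cstar-algebras with the Rohlin property, I}, Duke Math. J. 122 (2004), 233--280.

\bibitem{IM} M. Izumi and H. Matui, \emph{$\mathbb Z^2$-actions on Kirchberg algebras}, Adv. Math. 224 (2010), 355--400.

\bibitem{Ki} E. Kirchberg, \emph{Central sequences in \cstar-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact \cstar-algebras in the Cuntz algebra $\CO_2$}, J. Reine Angew. Math. 525 (2000), 17--53; see also arXiv:funct-an/9712002.

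\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence \cstar-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014), 175--214.

\bibitem{Kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple \cstar-algebras}, Comm. Math. Phys. 81 (1981), 429--435.

\bibitem{Lin} H. Lin, \emph{An approximate universal coefficient theorem}, Trans. Amer. Math. Soc. 357 (2005), 3375--3405.

\bibitem{LP} H. Lin and N. C. Phillips, \emph{Approximate unitary equivalence of homomorphisms from $\CO_\infty$}, J. Reine Angew. Math. 464 (1995), 173--186.

\bibitem{MS1} H. Matui and Y. Sato, \emph{Strict comparison and $\mathcal Z$-absorption of nuclear \cstar-algebras}, Acta Math. 209 (2012), 179--196.

\bibitem{MS2} H. Matui and Y. Sato, \emph{$\mathcal Z$-stability of crossed products by strongly outer actions II}, Amer. J. Math. 136 (2014), 1441--1496.

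\bibitem{PS} M. Pagliero and G. Szabó, \emph{Classification of equivariantly $\CO_2$-stable amenable actions on nuclear \cstar-algebras}, arXiv:2309.12472.

\bibitem{Ro} M. R{\o}rdam, \emph{Classification of nuclear, simple \cstar-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{Su} Y. Suzuki, \emph{Equivariant $\CO_2$-absorption theorem for exact groups}, Compos. Math. 157 (2021), 1492--1506.

\bibitem{Sz} G. Szabó, \emph{Equivariant Kirchberg--Phillips-type absorption for amenable group actions}, Comm. Math. Phys. 361 (2018), 1115--1154; arXiv:1610.05939.

\bibitem{ssa} G. Szabó, \emph{Strongly self-absorbing \cstar-dynamical systems}, Trans. Amer. Math. Soc. 370 (2018), 99--130; corrected version at arXiv:1509.08380.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999), 215--264.

\end{thebibliography}

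\end{document}
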